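\documentclass[12pt,a4paper,fleqn]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemme}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\fin}{\nopagebreak\hspace*{\fill}$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Third and fourth cumulants on the Wiener space:\\[1mm]
a short proof of the optimal Berry-Esseen rate}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract}: Let $F$ be an element of unit variance of the
$q$th Wiener chaos. A theorem of Bierm\'e, Bonami, Nourdin and Peccati says that
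the distance from $F$ to the standard Gaussian law, for test functions with a
bounded second derivative, has the exact order $\max(|E[F^3]|,E[F^4]-3)$. We give
a short proof, without contractions, iterated Gamma operators or Stein's
equation. The upper bound comes from running one Ornstein-Uhlenbeck semigroup
forwards and another one backwards, and its constant does not depend on $q$. The
lower bound follows in a few lines from a weighted form of the upper bound, so
that no expansion of higher order is needed.}

\section{Introduction and main results}

Let $X$ be an isonormal Gaussian process over a real separable Hilbert space
$\HH$, let $\mathcal{H}_q$ be its Wiener chaos of order $q\geq2$, and let
$N\sim\mathscr{N}(0,1)$. For $F\in\mathcal{H}_q$ with $E[F^2]=1$, we write
\[
\kappa_3(F)=E[F^3],\qquad \kappa_4(F)=E[F^4]-3,\qquad
M(F)=\max\{|\kappa_3(F)|,\kappa_4(F)\}.
\]
By the fourth moment theorem of Nualart and Peccati \cite{nunugio}, a sequence
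$\{F_n\}$ of such variables, with $q$ fixed, converges in law to $N$ exactly when
$\kappa_4(F_n)\to0$. The Malliavin-Stein method bounds the error by a multiple of
$\sqrt{\kappa_4(F_n)}$, see \cite{np-ptrf,npr}. Bierm\'e, Bonami, Nourdin and
Peccati \cite{BBNP} found that the true order of the error is $M(F_n)$, when it is
measured by the distance $d$ below.

\begin{defi}{\rm Put $\rho(x)=1+x^2$. For $m=0,1,2$, let
\[
d_m(F,N)=\sup\big\{|E[h(F)]-E[h(N)]|\ :\ h\in\mathcal{C}^2(\R),\
|h''|\leq\rho^m\big\}.
\]
The distance of \cite{BBNP} is $d=d_0$. Clearly $d\leq d_1\leq d_2$.}
\end{defi}

The purpose of this paper is to give a simple proof of the next two statements,
which contain Theorems 1.9 and 1.11 of \cite{BBNP}.

\begin{thm}[Upper bounds]\label{t:upper}
There is an absolute constant $C$ such that, for every $q\geq2$ and every
$F\in\mathcal{H}_q$ with $E[F^2]=1$,
\[
d(F,N)\leq d_1(F,N)\leq C\,M(F)\qquad\mbox{and}\qquad
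d_2(F,N)\leq C\,21^q\,M(F).
\]
\end{thm}

\begin{thm}[Lower bound]\label{t:lower}
There is an absolute constant $c>0$ such that, for every $q\geq2$ and every
$F\in\mathcal{H}_q$ with $E[F^2]=1$,
\[
d(F,N)\geq c\,21^{-q}\,M(F).
\]
\end{thm}

\begin{rem}{\rm
\begin{enumerate}
\item In the 2011 arXiv version of \cite{BBNP}, the upper bound is stated with a
constant independent of $q$, whereas the proof goes through a constant $c_3(q)$.
Theorem \ref{t:upper} gives the bound as it is stated.
\item The lower bound of \cite{BBNP} concerns a sequence converging to $N$, and
its constant may depend on the sequence. Theorem \ref{t:lower} holds for every
$F$. In this generality an exponential dependence on $q$ cannot be avoided: one
always has $d(F,N)\leq1$, while $E[F^4]\geq\binom{2q}{q}$ when $F$ is the
normalized $q$th Hermite polynomial of one Gaussian variable.
\end{enumerate}}
\end{rem}

We know of two earlier routes to the rate $M(F)$. The one in \cite{BBNP} expands
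Stein's equation in cumulants. The remainders are iterated Gamma operators, and
the main work \cite[Proposition 4.3]{BBNP} is to bound three of them by
$\kappa_4^{3/4}$, $\kappa_4$ and $\kappa_4^{5/4}$, through a case analysis of
contractions of up to five kernels. Estimates of this kind also underlie the
later results on total variation \cite{np-pams} and on densities \cite{CCL,ENP}.
The second route is due to Mansanarez, Poly and Swan \cite{MPS} (see also
\cite{M}), and is the closest to ours. They avoid contractions by inverting
polynomials of the one-dimensional Ornstein-Uhlenbeck operator on functions of
high Hermite rank. This gives Edgeworth expansions in total variation, with
constants depending on $q$, and they recover the optimal rate by combining the
expansions of orders one and two. We do not treat these other distances here.

The idea of removing the first Hermite components of the test function, and of
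treating the rest spectrally, is thus already in \cite{MPS}. We implement it by a
single differentiation. Let $Y=q^{-1}\|DF\|^2_\HH-1$, where $D$ is the Malliavin
derivative. The problem is to bound $E[Yg(F)]$ by $E[Y^2]$, rather than by its
square root, when $g$ has Hermite rank at least three. Scale the
Ornstein-Uhlenbeck generator $L$ so that $LF=-F$, and let $P_t$ be the
Ornstein-Uhlenbeck semigroup on $\R$. Then
\begin{equation}\label{e:idea}
\frac{d}{dt}\,E\big[(e^{-tL}Y)\,P_tg(F)\big]
=-E\big[(e^{-tL}Y)\,Y\,(P_tg)''(F)\big],
\end{equation}
and the right-hand side is quadratic in $Y$. Since $Y$ has degree at most $2q$,
the factor $e^{-tL}Y$ grows at most like $e^{2t}$, while $P_tg$ decays like
$e^{-3t}$. One can therefore integrate (\ref{e:idea}) over $(0,\infty)$. A cut-off
inserted in this identity makes the constant independent of $q$.

For the lower bound, we split each of $x^3$ and $x^4$ into a function with a
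bounded second derivative and a tail. The first part is controlled by $d$, and
the upper bound for $d_2$ shows that the tail contributes at most $M(F)/2$.

Besides Gaussian integration by parts and elementary properties of Hermite
polynomials, the only result we use without proof is the hypercontractive
inequality (\ref{e:hyper}).

\subsection{Plan}

Section \ref{s:gauss} reduces the problem to polynomials and fixes the notation.
Section \ref{s:cum} collects standard facts on cumulants and on the semigroup
$P_t$. Section \ref{s:est} constructs the cut-off and proves the main estimate.
The two theorems are deduced in Section \ref{s:proofs}. Throughout, $C$ is an
absolute constant which may change from line to line, and $\|\cdot\|_p$ is the
norm of $L^p(\Omega)$.

\section{Elements of Gaussian analysis}\label{s:gauss}

\subsection{Wiener chaos and reduction to polynomials}

Let $H_0=1$, $H_1=x$, $H_2=x^2-1$, $H_3=x^3-3x$, $H_4=x^4-6x^2+3,\dots$ be the
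Hermite polynomials. If $(e_i)$ is an orthonormal basis of $\HH$, the products
$\prod_iH_{a_i}(X(e_i))$ with $\sum_ia_i=q$ form an orthogonal basis of
$\mathcal{H}_q$, see \cite[Section 1.1]{nualart}. Hypercontractivity
\cite[Chapter V]{Janson} states that
\begin{equation}\label{e:hyper}
\|V\|_p\leq(p-1)^{r/2}\|V\|_2,\qquad p\geq2,\quad
V\in\mathcal{H}_0\oplus\dots\oplus\mathcal{H}_r.
\end{equation}
By truncating the expansion of $F$ in this basis and normalizing, we approximate
$F$ in $L^2$, hence in every $L^p$. The quantities $M(F)$ and $E[h(F)]$, for fixed
$h$ with $|h''|\leq\rho^2$, converge along this approximation. It is thus enough
to prove Theorem \ref{t:upper} when $F$ depends on finitely many $X(e_i)$.

Until the end of Section \ref{ss:upper}, we accordingly take $\Omega=\R^n$ with the
standard Gaussian measure, and we fix a polynomial $F\in\mathcal{H}_q$ with
$E[F^2]=1$. We write $\kappa_j=\kappa_j(F)$.

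\subsection{Ornstein-Uhlenbeck operators}

On $\R^n$, set
\[
L=\frac1q(\Delta-x\cdot\nabla),\qquad
\Gamma(U,V)=\frac1q\,\nabla U\cdot\nabla V,\qquad \Gamma(U)=\Gamma(U,U).
\]
The factor $1/q$ is chosen so that $LF=-F$. Gaussian integration by parts reads
\begin{equation}\label{e:ibp}
E[U\,LV]=-E[\Gamma(U,V)].
\end{equation}
It holds for smooth functions whose derivatives of all orders have polynomial
growth, and we only apply it to such functions.

Let $\PP$ be the finite-dimensional space of polynomials of degree at most $2q$.
On $\PP$, the operator $-L$ is symmetric with eigenvalues $j/q$, $0\leq j\leq2q$,
all of which lie in $[0,2]$. Hence
\begin{equation}\label{e:spec}
E[\Gamma(V)]\leq2E[V^2],\qquad \|e^{-tL}V\|_2\leq e^{2t}\|V\|_2,
\qquad V\in\PP,\quad t\geq0.
\end{equation}
On $\R$, set $\LL g=g''-xg'$, so that $\LL H_j=-jH_j$. Finally, let
\[
Y=\Gamma(F)-1\in\PP.
\]
The chain rule $L[g(F)]=g'(F)LF+g''(F)\Gamma(F)$ becomes
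\begin{equation}\label{e:chain}
L[g(F)]=(\LL g)(F)+Yg''(F).
\end{equation}
Taking expectations, we get
\begin{equation}\label{e:mean}
E[(\LL g)(F)]=-E[Yg''(F)].
\end{equation}

\section{Cumulants and semigroup interpolation}\label{s:cum}

\subsection{Cumulants}

The next lemma is known \cite{npr}. We recall its spectral proof, which follows
Ledoux \cite{Ledoux} and Azmoodeh, Campese and Poly \cite{ACP}.

\begin{lemme}\label{l:cum}
One has $E[Y]=0$, $E[YF]=\kappa_3/2$, $E[YH_2(F)]=\kappa_4/3$ and
$E[Y^2]\leq\kappa_4/3$.
\end{lemme}
{\it Proof}. The equalities are (\ref{e:mean}) for $g=H_2,H_3,H_4$. Let
$G=H_2(F)\in\PP$. By (\ref{e:chain}), $(L+2)G=2Y$. The eigenvalues of $L+2$ on
$\PP$ lie in $[0,2]$, so
\[
4E[Y^2]=E\big[((L+2)G)^2\big]\leq2E[G\,(L+2)G]=4E[GY]=4\kappa_4/3.
\]
\fin

\subsection{The one-dimensional semigroup and associated bounds}

For a continuous function $\phi$ with polynomial growth, let
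\[
P_t\phi(x)=E\big[\phi\big(e^{-t}x+\sqrt{1-e^{-2t}}\,N\big)\big].
\]
The operator $P_t$ is symmetric for the Gaussian measure, and
$P_tH_j=e^{-jt}H_j$. For $t>0$ one has $\partial_tP_t\phi=\LL P_t\phi$ and, by
differentiating the Gaussian kernel,
\begin{equation}\label{e:mehler}
(P_t\phi)^{(j)}(x)=(e^{2t}-1)^{-j/2}\,
E\big[\phi\big(e^{-t}x+\sqrt{1-e^{-2t}}\,N\big)H_j(N)\big],\qquad j\geq0.
\end{equation}
These derivatives have polynomial growth, locally uniformly in $t>0$. This
justifies the differentiations under the expectation made below.

Let $h\in\mathcal{C}^2$ satisfy $|h''|\leq\rho^2$. As $s$ runs from $0$ to
$\infty$, $E[P_sh(F)]$ goes from $E[h(F)]$ to $E[h(N)]$. By (\ref{e:mean}), its
derivative is $-E[Y(P_sh)''(F)]$. We obtain the usual interpolation formula
\begin{equation}\label{e:interp}
E[h(F)]-E[h(N)]=\int_0^\infty e^{-2s}\,E\big[Y\,P_s(h'')(F)\big]\,ds.
\end{equation}

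\begin{lemme}\label{l:g}
Let $m\in\{1,2\}$ and let $\phi$ be continuous with $|\phi|\leq\rho^m$. Define
$g_t$ by
\begin{equation}\label{e:g}
P_t\phi=a_0+a_1e^{-t}H_1+a_2e^{-2t}H_2+g_t,\qquad
a_j=\frac1{j!}E[\phi(N)H_j(N)].
\end{equation}
Then $|a_j|\leq C$ and, for $t>0$, one has $\partial_tg_t=\LL g_t$,
$|g_t|\leq C\rho^m$, and
\begin{equation}\label{e:decay}
|g_t|+|g_t'|+|g_t''|\leq C\,\theta(t)\,\rho^4,\qquad\mbox{where }
\theta(t)=(e^{2t}-1)^{-3/2}.
\end{equation}
\end{lemme}
{\it Proof}. The first two claims are immediate. Since
$\rho(e^{-t}x+\sqrt{1-e^{-2t}}\,y)\leq\rho(x)\rho(y)$, formula (\ref{e:mehler})
with $j=0$ and $j=3$ gives $|g_t|\leq C\rho^m$ and
$|g_t'''|=|(P_t\phi)'''|\leq C\theta(t)\rho^2$. By the choice of the $a_j$,
\[
E[g_t^{(j)}(N)]=E[g_t(N)H_j(N)]=0,\qquad j=0,1,2.
\]
Now, if $E[u(N)]=0$ and $|u'|\leq A\rho^b$ with $0\leq b\leq3$, then
\[
|u(x)|\leq E|u(x)-u(N)|\leq A\,\rho(x)^bE\big[|x-N|\,\rho(N)^b\big]
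\leq CA\,\rho(x)^{b+1/2}.
\]
Applying this to $u=g_t''$, $g_t'$ and $g_t$ in turn proves (\ref{e:decay}).
\fin

\section{Two estimates}\label{s:est}

\subsection{Inequalities for a cut-off}\label{ss:cut}

The bound (\ref{e:decay}) will multiply $Y$ by a power of $F$. Removing this
factor by hypercontractivity would cost a constant depending on $q$. Instead, we
damp the region where $Y$ or one of its derivatives is large. (Cut-offs built
from the successive derivatives of a Gaussian polynomial are familiar in the study
of polynomial threshold functions, see e.g. \cite{KM,OSTK}.) Let $|\nabla^kY|^2$
be the sum of the squares of the $n^k$ partial derivatives of order $k$ of $Y$,
and set
\[
S=\Big(\sum_{k\geq0}(4q)^{-k}|\nabla^kY|^2\Big)^{1/2},\qquad
W=\frac1{(1+S)^4},\qquad R=\frac{\rho(F)}{1+S}.
\]
As $Y$ is a polynomial of degree exactly $2q-2$, the sum is finite and its last
nonzero term is a positive constant. Thus $S$ and $W$ are smooth, with
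derivatives of polynomial growth. Note that $|Y|\leq S$, $\Gamma(F)\leq1+S$ and
$W\rho(F)^4=R^4$.

\begin{lemme}\label{l:cut}
The following inequalities hold:
\begin{align}
&\Gamma(W)^{1/2}\leq8SW,\qquad |\Gamma(W,F)|\leq8SW,\qquad
0\leq(1-W)\rho(F)\leq4SR,\label{e:W}\\
&E[S^2(1+R)^8]\leq C\kappa_4.\label{e:SR}
\end{align}
\end{lemme}
{\it Proof}. By the Cauchy-Schwarz inequality,
$|\nabla S|^2\leq\sum_k(4q)^{-k}|\nabla^{k+1}Y|^2\leq4qS^2$, that is,
$\Gamma(S)^{1/2}\leq2S$. Hence $\Gamma(W)^{1/2}\leq8SW/(1+S)$, which gives the
first two bounds in (\ref{e:W}). The third one follows from $1-u^4\leq4(1-u)$
with $u=1/(1+S)$.

Applying (\ref{e:spec}) to the partial derivatives of $Y$, we get
$E|\nabla^kY|^2\leq(2q)^kE[Y^2]$. By Lemma \ref{l:cum}, it follows that
$E[S^2]\leq2E[Y^2]\leq\kappa_4$. Next, put $T=|F|/\sqrt{1+S}$ and
$U=S^2(1+S)^{-8}$. The bound on $\Gamma(S)$ gives $\Gamma(U)^{1/2}\leq12U$. Using
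$F=-LF$, (\ref{e:ibp}) and $\Gamma(F)\leq1+S$, we find
\begin{align*}
E[S^2T^{16}]=E[UF^{16}]&=E\big[15\,UF^{14}\,\Gamma(F)+F^{15}\,\Gamma(U,F)\big]\\
&\leq E\big[S^2(15\,T^{14}+12\,T^{15})\big]
\leq\tfrac12E[S^2T^{16}]+C\,E[S^2].
\end{align*}
So $E[S^2T^{16}]\leq C\kappa_4$, and (\ref{e:SR}) follows because $R\leq1+T^2$.
\fin

\subsection{An inequality for the remainder}

\begin{prop}\label{p:key}
Let $g_s$ be as in Lemma \ref{l:g}. Then, for every $s>0$,
\[
\big|E[WYg_s(F)]\big|\leq C\kappa_4\,s^{-1/2}.
\]
\end{prop}
{\it Proof}. For $t\geq0$, set
\[
V_t=e^{-tL}Y\in\PP,\qquad \Phi(t)=E[W\,V_t\,g_{s+t}(F)].
\]
We have to bound $\Phi(0)$. By (\ref{e:spec}) and Lemma \ref{l:cum},
\begin{equation}\label{e:V}
\|V_t\|_2+\|\Gamma(V_t)^{1/2}\|_2\leq Ce^{2t}\sqrt{\kappa_4}.
\end{equation}
Since $e^{2t}\theta(s+t)\to0$, (\ref{e:decay}) shows that $\Phi(t)\to0$ as
$t\to\infty$. Write $V=V_t$ and $g=g_{s+t}$. By (\ref{e:chain}) and then
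(\ref{e:ibp}),
\begin{align*}
\Phi'(t)&=E\big[WV\,(\LL g)(F)-Wg(F)\,LV\big]\\
&=E\big[WV\,L[g(F)]-Wg(F)\,LV-WVYg''(F)\big]\\
&=E\big[g(F)\,\Gamma(W,V)-Vg'(F)\,\Gamma(W,F)-WVYg''(F)\big],
\end{align*}
the two terms $W\,\Gamma(V,g(F))$ having cancelled. We bound the last line by
(\ref{e:decay}), (\ref{e:W}) and $|Y|\leq S$. The Cauchy-Schwarz inequality,
(\ref{e:SR}) and (\ref{e:V}) then give
\[
|\Phi'(t)|\leq C\,\theta(s+t)\,E\big[\big(|V|+\Gamma(V)^{1/2}\big)\,SR^4\big]
\leq C\kappa_4\,e^{2t}\,\theta(s+t).
\]
It remains to observe that
$\int_0^\infty e^{2t}\theta(s+t)\,dt=e^{-2s}(e^{2s}-1)^{-1/2}\leq s^{-1/2}$.
\fin

\begin{rem}{\rm
If constants depending on $q$ are acceptable, Section \ref{ss:cut} can be skipped
altogether. Take $W=1$, so that the formula for $\Phi'$ reduces to (\ref{e:idea}),
and use $\|Y\rho(F)^4\|_2\leq C_q\|Y\|_2$, which follows from H\"older's
inequality and (\ref{e:hyper}).}
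\end{rem}

\section{Proof of the main results}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:upper}}\label{ss:upper}

Let $m\in\{1,2\}$ and $|h''|\leq\rho^m$, and apply Lemma \ref{l:g} to $\phi=h''$.
By (\ref{e:g}) and Lemma \ref{l:cum},
\[
E[Y\,P_s\phi(F)]=\frac{a_1e^{-s}}2\,\kappa_3+\frac{a_2e^{-2s}}3\,\kappa_4
+E[WYg_s(F)]+E[(1-W)Yg_s(F)].
\]
The first two terms are at most $CM(F)$ in absolute value, and the third one is
bounded by Proposition \ref{p:key}. For the last one, $|g_s|\leq C\rho^m$ and
Lemma \ref{l:cut} give
\[
\big|E[(1-W)Yg_s(F)]\big|\leq C\,E\big[SR\,|Y|\,\rho(F)^{m-1}\big]
\leq C\sqrt{\kappa_4}\;\|Y\rho(F)^{m-1}\|_2.
\]
Inserting these bounds in (\ref{e:interp}), we obtain
\[
d_m(F,N)\leq C\,M(F)+C\sqrt{\kappa_4}\;\|Y\rho(F)^{m-1}\|_2.
\]
For $m=1$, the last norm is $\|Y\|_2\leq\sqrt{\kappa_4}$. For $m=2$, by
(\ref{e:hyper}), it is at most
\[
\|Y\|_4\big(1+\|F\|_8^2\big)\leq3^q(1+7^q)\sqrt{\kappa_4}.
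\]
Both bounds of the theorem follow.
\fin

\subsection{Proof of Theorem \ref{t:lower}}

Let $F$ be any element of $\mathcal{H}_q$ with unit variance. By Theorem
\ref{t:upper}, $d_2(F,N)\leq B\,M(F)$, where $B=C\,21^q$. Choose $h(x)=x^3$ or
$h(x)=x^4$ so that $|E[h(F)]-E[h(N)]|=M(F)$. In both cases $|h''|\leq12\rho$.
Given $K>0$, write $h=h_1+h_2$ with
\[
h_1''=\frac{K}{K+\rho}\,h'',\qquad h_2''=\frac{\rho}{K+\rho}\,h''.
\]
Then $|h_1''|\leq12K$ and $|h_2''|\leq12\rho^2/K$, so that
\[
M(F)\leq12K\,d(F,N)+\frac{12}K\,d_2(F,N)\leq12K\,d(F,N)+\frac{12B}K\,M(F).
\]
The choice $K=24B$ yields $M(F)\leq576\,B\,d(F,N)$.
\fin

\begin{thebibliography}{99}

\bibitem{ACP} E. Azmoodeh, S. Campese and G. Poly (2014). Fourth moment theorems
for Markov diffusion generators. {\it J. Funct. Anal.} {\bf 266}(4), 2341-2359.

\bibitem{BBNP} H. Bierm\'e, A. Bonami, I. Nourdin and G. Peccati (2012). Optimal
Berry-Esseen rates on the Wiener space: the barrier of third and fourth
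cumulants. {\it ALEA} {\bf 9}(2), 473-500. arXiv:1109.1546.

\bibitem{CCL} H. Chen, Y. Chen and Y. Liu (2026). Optimal Sobolev rate for
Gaussian density approximation of Wiener chaos vectors. arXiv:2609.07066.

\bibitem{ENP} M. Ebina, I. Nourdin and G. Peccati (2025). Optimal local central
limit theorems on Wiener chaos. arXiv:2511.21496.

\bibitem{Janson} S. Janson (1997). {\it Gaussian Hilbert Spaces}. Cambridge
University Press.

\bibitem{KM} Z. Kelley and R. Meka (2022). Random restrictions and PRGs for PTFs
in Gaussian space. In: {\it 37th Computational Complexity Conference}.

\bibitem{Ledoux} M. Ledoux (2012). Chaos of a Markov operator and the fourth
moment condition. {\it Ann. Probab.} {\bf 40}(6), 2439-2459.

\bibitem{M} P. Mansanarez (2026). Edgeworth expansion on sums of Wiener chaos.
arXiv:2611.19528.

\bibitem{MPS} P. Mansanarez, G. Poly and Y. Swan (2025). Edgeworth expansion on
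Wiener chaos. arXiv:2510.14002.

\bibitem{np-ptrf} I. Nourdin and G. Peccati (2009). Stein's method on Wiener
chaos. {\it Probab. Theory Relat. Fields} {\bf 145}(1), 75-118.

\bibitem{np-pams} I. Nourdin and G. Peccati (2015). The optimal fourth moment
theorem. {\it Proc. Amer. Math. Soc.} {\bf 143}(7), 3123-3133.

\bibitem{npr} I. Nourdin, G. Peccati and G. Reinert (2010). Invariance principles
for homogeneous sums: universality of Gaussian Wiener chaos. {\it Ann. Probab.}
{\bf 38}(5), 1947-1985.

\bibitem{nualart} D. Nualart (2006). {\it The Malliavin Calculus and Related
Topics}, second edition. Springer-Verlag.

\bibitem{nunugio} D. Nualart and G. Peccati (2005). Central limit theorems for
sequences of multiple stochastic integrals. {\it Ann. Probab.} {\bf 33}(1),
177-193.

\bibitem{OSTK} R. O'Donnell, R.A. Servedio, L.-Y. Tan and D. Kane (2021). Fooling
Gaussian PTFs via local hyperconcentration. arXiv:2103.07809.

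\end{thebibliography}
\end{document}
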